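# On the n-point amplitudes for non critical N=2 superstrings with screening charges

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain in closed form the bulk amplitudes of the non critical $N=2$ string on the sphere, for any number $n$ of particles, any number $s$ of pairs of cosmological screening charges and any assignment of chiralities. There are exactly two non vanishing families, one with $s=0$ and one with $s\ge1$, and both factorize into leg factors. The first diverges like $\alpha_0^{3-n}$ as $\hat c\to1^-$.

---

The critical $N=2$ string describes a single massless scalar, whose four point function was found to vanish by Ooguri and Vafa [1]. Berkovits and Vafa [2] traced this to a hidden $N=4$ symmetry and extended it to the higher functions.

The non critical theory [3], in which $N=2$ matter with $\hat c<1$ is coupled to $N=2$ Liouville theory, behaves differently. Abdalla, Abdalla and Dalmazi [4] computed its three and four point bulk amplitudes without screening charges ($s=0$) and found non vanishing, factorized results. The higher functions and the case $s\neq0$ were left open there and in [5], although formulas for all $n$ exist for $N=0,1$ strings [6,7].

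The three point functions of $N=2$ Liouville theory have since been determined [8,9]. Takayanagi [10] used them to argue that the three particle amplitudes of the interacting theory vanish, and attributed the result of [4] to a singular point. He also gave indirect evidence for vanishing at four points. We know of no evaluation of the bulk amplitudes with $n\ge5$, nor with $n\ge4$ and $s\ne0$.

Our aim is to compute them for all $n$, all integers $s\ge0$ and all chiralities. The answer is given in eqs. (25) and (26). We first show that the amplitude, divided by suitable leg factors, is periodic in certain momenta, and then that it is independent of them. Special values of these momenta reduce it to integrals of the $N=0$ string, which we evaluate.

&nbsp;

We use the model of [4]. The matter and Liouville superfields are $X$ and $\Phi$, with $\hat c=1-8\alpha_0^2$. We take $\alpha_0<0$, so that $Q=-2\alpha_0$. The cosmological terms are $e^{\alpha\Phi}$ and $e^{\alpha\bar\Phi}$, with $\alpha=-1/Q$. The vertex operator

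$$V=\int d^2z\,d^4\theta\; e^{i(k\bar X+\bar kX)+\beta\bar\Phi+\bar\beta\Phi}\tag{1}$$

has vanishing dimension and $U(1)$ charge on two branches, or chiralities:

$$\text{plus: }(\beta,\bar\beta)=(k,\bar k),\qquad \text{minus: }(\beta,\bar\beta)=(2\alpha_0-\bar k,\,2\alpha_0-k).\tag{2}$$

The energy is positive on the first for ${\rm Re}\,k>\alpha_0$, and on the second for ${\rm Re}\,k<\alpha_0$. The zero modes impose $\sum k=\sum\bar k=2\alpha_0$ and $\sum\beta+Q+s\alpha=\sum\bar\beta+Q+\bar s\alpha=0$. For integers $s,\bar s\ge0$ the amplitude is the zero mode factor $\mu^{s+\bar s}\Gamma(-s)\Gamma(-\bar s)/\alpha^2$ times the free field correlator

$$I=\Big\langle V_1\cdots V_n\Big(\int d^2z\,d^2\bar\theta\,e^{\alpha\bar\Phi}\Big)^{s}\Big(\int d^2z\,d^2\theta\,e^{\alpha\Phi}\Big)^{\bar s}\Big\rangle .\tag{3}$$

It is $I$ that we compute. As usual it is defined by analytic continuation, with $k$ and $\bar k$ independent. We write $\Delta(x)=\Gamma(x)/\Gamma(1-x)$, so that $\Delta(x)\Delta(1-x)=1$ and $\Delta(1+x)=-x^2\Delta(x)$.

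The kinematics is simplest if we attach to every insertion, screenings included, the variables

$$u=-\beta/Q,\qquad v=-\bar k/Q,\qquad x=Q(\beta-k),\qquad \bar x=Q(\bar\beta-\bar k).\tag{4}$$

The scalar products become

$$a_{ij}\equiv k_i\cdot\bar k_j=k_i\bar k_j-\beta_i\bar\beta_j=x_iv_j+u_i\bar x_j ,\tag{5}$$

and the four kinds of insertion are as follows.

| insertion | $x$ | $\bar x$ | $u,\ v$ |
|---|---|---|---|
| minus vertex $i$ | $k_i\cdot\bar k_i$ | $k_i\cdot\bar k_i$ | $u_i+v_i=1$ |
| plus vertex $a$ | $0$ | $0$ | $u_a=k_a/2\alpha_0,\ v_a=\bar k_a/2\alpha_0$ |
| antichiral screening $\gamma$ | $-1$ | $0$ | $u_\gamma=\rho_\gamma,\ v_\gamma=0$ |
| chiral screening | $0$ | $-1$ | $u=v=0$ |

Let there be $m$ minus and $p$ plus vertices, and put $t_a=u_a+v_a$. The conservation laws read

$$\sum_{\rm minus}x_i=s=\bar s,\qquad \sum_j v_j=1,\qquad \sum_at_a+\sum_\gamma\rho_\gamma=2-m .\tag{6}$$

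In (3) we have $\rho_\gamma=1/Q^2$, but we shall let the $\rho_\gamma$ vary independently. Our parameters are thus the $x_i$, the $v_j$ and the $(t_a,\rho_\gamma)$, each group subject to one constraint. From (5) and (6),

$$\sum_{j\ne i}a_{ij}=-\delta_{i,\rm antichiral},\qquad \sum_{i\ne j}a_{ij}=-\delta_{j,\rm chiral}.\tag{7}$$

If $m=0$, or if $m=1$ and $s=0$, all $a_{ij}$ vanish and $I=0$. We discard these cases. For real $Q$ and $n\ge3$, eq. (6) forces $p\ge1$. Correlators with $p=0$ or $n=2$ will appear as auxiliary objects.

In chiral coordinates the holomorphic contractions give $\prod_{i\ne j}[z_{ij}+\theta_i(\chi_i-\chi_j)]^{a_{ij}}$, where $\theta\propto\theta^+$ and $\chi\propto\theta^-$. An antichiral screening has only $\theta$, and a chiral one only $\chi$. We fix $OSP(2,2)$ by placing two vertices $A,B$ at $0,\infty$ with vanishing odd coordinates. All other insertions will be called inner. The odd integrals give

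$$h=U\det M,\qquad M_{ij}=\frac{\partial\varphi_i}{\partial z_j},\qquad \varphi_i=\sum_{j\ne i,B}a_{ij}\ln z_{ij},\qquad U=\exp\sum_{i\ne B}\varphi_i .\tag{8}$$

The rows of $M$ are the inner vertices and the antichiral screenings. Its columns are the inner vertices and the chiral screenings.

For two scale invariant densities $h=UR$ and $h'=UR'$, with $R,R'$ rational and singular only at coincident points, let $\langle h,h'\rangle$ be the integral of $\prod|z_{ij}|^{2a_{ij}}R(z)R'(\bar z)$. One inner point is fixed at $1$, and $d^2z=d{\rm Re}z\,d{\rm Im}z$. The parameters are not conjugated. We normalize the Grassmann measure so that $I=\langle h,h\rangle$.

We recall how such integrals are continued. A degeneration of the sphere splits the points into a cluster $S$ and its complement, each with at least two points. In terms of the sizes $\epsilon_S$ of nested or disjoint clusters, $h\prod dz$ is locally $\prod\epsilon_S^{E_S-1}d\epsilon_S$ times a holomorphic form in the other variables, depending holomorphically on the $\epsilon_S$. Here $E_S$ differs by an integer from $\sigma_S=\sum_{i\ne j\in S}a_{ij}$.

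A partition of unity reduces $\langle h,h'\rangle$ to products of the distributions $\epsilon^{E-1}\bar\epsilon^{E'-1}$. Their only singularities are simple poles where $E$ and $E'$ are both non positive integers, and the pole at $E=E'=0$ is $\pi\delta^2(\epsilon)/E$ [11]. Call $h$ *regular* if no $E_S$ is a non positive integer. We shall use two consequences.

(a) If $h$ is regular, $\langle h',h\rangle$ is holomorphic in the exponents for every $h'$. If $h'$ is a total derivative, written $h'\simeq0$, then $\langle h',h\rangle=0$. This holds for generic exponents by integration by parts, and hence wherever $h$ is regular.

(b) When the exponents go to infinity along a generic line with bounded real parts, $I$ grows at most polynomially. Indeed a fixed number of integrations by parts in the $\epsilon_S$ then suffices.

We use only gauges in which $A$ is minus and either $B$ is plus, or $B$ is minus and $s\ge2$. Let us check that $h$ is then regular for generic parameters. Suppose $S$ contains $l$ chiral and $\bar l$ antichiral screenings and $m_S$ minus vertices. Let $\xi_S$ be the sum of $x_i$ over its minus vertices, $v_S$ the sum of its $v_j$, and $\tau_S$ the sum of its $t_a$ and $\rho_\gamma$. Then (5) gives

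$$\sigma_S=(l-\bar l)\,v_S+(\xi_S-l)(m_S+\tau_S)-\xi_S .\tag{9}$$

By (7), the inversion $z\to1/z$ takes $h\prod dz$ into the same form with $A$ and $B$ exchanged, up to a phase. Thus, whenever $S$ does not contain both $A$ and $B$,

$$E_S\ \ge\ \sigma_S+|S|-1-\nu_S ,\tag{10}$$

meaning that the difference is a non negative integer. Here $\nu_S$ is the smaller of the numbers of rows and of columns of $M$ in $S$, and may be replaced by $0$ if all $a_{ij}$ within $S$ vanish.

Only splittings with constant $\sigma_S$ need to be examined. If both sides contain minus vertices, $\xi_S$ is free. Its coefficient $m_S-1+\tau_S$ vanishes identically only if one side consists of a single minus vertex $i$ and $l\geq1$ chiral screenings. That side has $\sigma_S=-lu_i$, which is not constant.

Otherwise choose $S$ without minus vertices, so that $\sigma_S=(l-\bar l)v_S-l\tau_S$. This is constant in two situations. In the first, $S$ consists only of plus vertices, or only of screenings of one kind, and $E_S\ge|S|-1\geq1$. In the second, $l\geq1$ and $S$ contains all plus vertices and all antichiral screenings, with $l=s$ or $p=0$; then $m\ge2$. For any $S$ without minus vertices that contains all these insertions, (10) gives

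$$E_S\ \ge\ (l-s)v_S+l(m-2)+\begin{cases}s&B\text{ plus},\\ s-1&B\text{ minus}.\end{cases}\tag{11}$$

Hence $E_S\ge1$ in the second situation too, and $h$ is regular. When $p\geq1$, setting all $\rho_\gamma$ equal produces no new constant $\tau_S$. Our results may therefore be restricted to $\rho_\gamma=1/Q^2$, as meromorphic functions of $Q$ and the momenta.

All these gauges give the same $I$. To see this, restore the coordinates of $A$, and put $\partial_\theta=\sum\partial/\partial\theta_i$ and $\partial_\chi=\sum\partial/\partial\chi_j$. The integrand $U\exp\sum\theta_i\,\partial_j\varphi_i\,\chi_j$ is annihilated by $\partial_\chi-\sum_\gamma\theta_\gamma\partial_\gamma$ and by $\partial_\theta-\sum_j\chi_j\partial_j$. Applying these operators after multiplication by $\theta_A\chi_A\chi_{A'}$ and $\theta_A\theta_{A'}\chi_{A'}$, respectively, shows that replacing $A$ by another vertex $A'$ changes $h$ by a total derivative. By inversion the same holds for $B$, and (a) applies.

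We may also use antichiral coordinates, shifting $z_j\to z_j-\theta_j\chi_j$ for the inner vertices. This gives a density $\tilde h\simeq h$, in which the diagonal entries $M_{jj}=\sum_ia_{ji}/z_{ji}$ are replaced by $\sum_ia_{ij}/z_{ij}$. It obeys the same bounds, so $I=\langle\tilde h,\tilde h\rangle$.

&nbsp;

The first step of the calculation is a difference equation. It is the counterpart, in the presence of background and screening charges, of the identity behind the vanishing theorem of [2]. Take $B$ plus, and let $h'$ be the density obtained by the shift

$$(u_A,v_A)\to(u_A+1,v_A-1),\qquad (u_B,v_B)\to(u_B-1,v_B+1).$$

By (5), $U'=U\prod_{\rm rows}z_i/\prod_{\rm columns}z_j$. The only change in the matrix is $M'_{ii}=M_{ii}-x_i/z_i$ for the inner vertices. Since $a_{ii}=x_i$ for a vertex, we have $z_iM'_{ij}=M_{ij}z_j-a_{ij}$ for all entries. Define

$${\cal E}=U\prod_{\rm columns}z_j^{-1}\,\exp\sum\theta_iM_{ij}z_j\chi_j,\qquad [F]=\int d\theta\,d\chi\;F\,{\cal E},$$

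with the sign fixed by $[1]=h$. Then

$$h'=\Big[\exp\Big(-\sum\theta_ia_{ij}\chi_j\Big)\Big].\tag{12}$$

The function ${\cal E}$ satisfies

$$\Big(\partial_\chi-\sum_\gamma\theta_\gamma\partial_\gamma z_\gamma\Big){\cal E}=\sum_i\theta_ia_{iB}\,{\cal E},\qquad \Big(\partial_\theta-\sum_j\chi_j\partial_jz_j\Big){\cal E}=-\sum_ja_{Aj}\chi_j\,{\cal E},\tag{13}$$

where sums run over inner points and derivatives act on everything to their right. The first identity follows from Euler's relation for $\varphi_i$ and from (7), since only $\varphi_\gamma$ depends on $z_\gamma$. The second follows from $\sum_iM_{ij}=\partial_j(\ln U-\varphi_A)$; the term with two $\chi$'s cancels because second derivatives of $\varphi_i$ are symmetric.

The matrix $a_{ij}$ has rank at most two. Explicitly, $\sum\theta_ia_{ij}\chi_j=\eta_1\zeta_1+\eta_2\zeta_2$, with

$$\eta_1=\sum\frac{x_i}{x_A}\theta_i,\quad \eta_2=\sum\Big(u_i-u_A\frac{x_i}{x_A}\Big)\theta_i,\quad \zeta_1=\sum a_{Aj}\chi_j,\quad \zeta_2=\sum\bar x_j\chi_j .$$

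The conservation laws give $\partial_\theta\eta_1=-1$, $\partial_\theta\eta_2=1-u_B$, $\partial_\chi\zeta_1=-x_Av_B$ and $\partial_\chi\zeta_2=-x_A$. For $F$ depending only on the odd variables, (13) implies

$$x_Av_B\,[\eta_1F]\simeq-[\partial_\chi F],\qquad [\zeta_1F]\simeq[\partial_\theta F].\tag{14}$$

Therefore

$$[\eta_1\zeta_1]\simeq[1],\qquad [\eta_1\zeta_1\eta_2\zeta_2]\simeq[\eta_2\zeta_2]+v_B^{-1}[\zeta_1\eta_2],\qquad [\zeta_1\eta_2]\simeq(1-u_B)[1].$$

Expanding the exponential in (12) we find

$$h'\simeq\frac{1-u_B}{v_B}\,h .\tag{15}$$

By (a), $I$ is multiplied by $(1-u_B)^2/v_B^2$, and so is $\Delta(1-u_B)\Delta(1-v_B)$. We thus write

$$I=f\,\prod_{\rm plus}L_a,\qquad L_a=\Delta(1-u_a)\Delta(1-v_a).\tag{16}$$

Any minus vertex can be $A$ and any plus vertex can be $B$. Hence, for $p\ge1$, $f$ is invariant under all integer shifts of the $v_j$ preserving their sum, at fixed $x,t,\rho$.

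The next step is to study $I$ when $u_a$ or $v_a$ tends to zero for an inner plus vertex $a$. The only exponents which can become constant belong to clusters made of $a$ and screenings. For these, (9) gives

$$\sigma_S=-l\,u_a-\bar l\,v_a-l\sum_{\gamma\in S}\rho_\gamma .$$

Consider $u_a\to0$, with $B$ another plus vertex. The exponent becomes constant only if $\bar l=0$. Then $\nu_S\le1$ and $E_S\ge l-1-lu_a$, so only $l=1$ gives a pole. The pole is simple, since two such clusters are neither nested nor disjoint. Row $a$ of $M$ is proportional to $u_a$. Hence $I$ is $u_a^2$ times a simple pole, and vanishes at $u_a=0$.

For $v_a\to0$ we allow either type of gauge and use $\tilde h$, whose column $a$ is proportional to $v_a$. The exponent becomes constant if $l=0$, and then only $\bar l=1$ gives a pole, again simple. It also becomes constant if $p=1$ and $\bar l=s$, but (11) excludes a pole there.

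At $z_a=z_\gamma$ the polar part of column $a$ is $v_a/(z_a-z_\gamma)$ in row $a$, and its opposite in row $\gamma$. The residue of the determinant is thus obtained by adding row $a$ to row $\gamma$ and deleting row and column $a$. At $v_a=0$ this, together with $U$, is the density without the vertex $a$ and with $\rho_\gamma$ replaced by $\rho_\gamma+t_a$. Since $E_S=-v_a$, we obtain

$$I_p=-\pi v_a\sum_{\gamma=1}^sI_{p-1}(\rho_\gamma\to\rho_\gamma+t_a)+O(v_a^2),\tag{17}$$

where the index counts plus vertices. The sum is empty for $s=0$.

We can now show that, for $B$ plus, $f$ depends on the $v_j$ at most through $v_B$. Fix generic $x,t,\rho$. By (9) the poles of $f$ lie on hyperplanes $v_J=\text{const}$, where $J$ is a proper non empty set of vertices. For a plus vertex $a\ne B$, $L_a$ has simple zeros at $u_a=0$ and $v_a=0$, where $I$ vanishes too. By periodicity $f$ has no pole at any integer $u_a$ or $v_a$.

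Suppose $f$ has a pole on some other hyperplane $v_J=c$, not of the form $v_B=\text{const}$. By periodicity, $I$ is then singular on all the hyperplanes $v_J\in c+\mathbb Z$. Passing to the complement if necessary, we may assume that $J$ contains a plus vertex but not all minus vertices. Then $\xi=\xi_J$ is either zero or a free parameter.

Consider clusters whose vertices are those of $J$. One with $l>\bar l$ produces poles with ${\rm Re}\,v_J$ bounded above, and one with $l<\bar l$ produces poles with ${\rm Re}\,v_J$ bounded below. So there must be a cluster $S$ with $l>\bar l$ and a cluster $S'$ with $l'<\bar l'$, both having integer $\sigma$ at $v_J=c$. Eliminating $c$ by (9), we find that

$$\lambda\,\tau_S+\lambda'\,\tau_{S'}+(\text{a function of }\xi),\qquad \lambda=\frac{\xi-l}{l-\bar l},\quad \lambda'=\frac{\xi-l'}{\bar l'-l'},$$

is a rational number. For generic parameters this requires the expression to be constant. By (6), all the $t_a$ and $\rho_\gamma$ must then have the same coefficient.

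A plus vertex in $J$ has coefficient $\lambda+\lambda'$. Since $\bar l<l\le s$, some antichiral screening lies outside $S$, and it has coefficient $\lambda'$ or $0$. Thus $\lambda$ or $\lambda+\lambda'$ would vanish identically. But both are strictly increasing in $\xi$ and negative at $\xi=0$, a contradiction.

Now vary one inner $v_j$, compensating with $v_A$. We have shown that $f$ is entire and periodic in this variable. By (b) and Stirling's formula it grows at most polynomially in vertical strips. It is therefore constant, as claimed.

Since $L_a=v_a\Delta(1-t_a)+O(v_a^2)$, eq. (17) becomes

$$f_p=-\pi\Delta(t_a)\sum_{\gamma=1}^sf_{p-1}(\rho_\gamma\to\rho_\gamma+t_a).\tag{18}$$

This holds for $p\ge2$. It also holds for $p=1$ when $m,s\ge2$, with the left side taken at $v_a=0$ and $f_0=I_0$.

&nbsp;

It remains to compute $f_1$. We need two formulas. For $g_i=z_i^{\,t}\prod_{j\ne i}z_{ij}$, with $i,j=1,\dots,r$,

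$$\det\frac{\partial\ln g_i}{\partial\ln z_j}=t(t+1)\cdots(t+r-1)\equiv(t)_r .\tag{19}$$

Indeed, the determinant is a symmetric rational function of degree zero. Its only possible poles are at $z_i=z_j$, and they are at most simple because it comes from a wedge product of logarithmic forms. Symmetry excludes simple poles, so it is constant. For $|z_1|\ll\dots\ll|z_r|$ the matrix is triangular, with diagonal $t,t+1,\dots$. The second formula is the iterated complex beta integral

$$\int\prod_{\gamma=1}^sd^2\omega_\gamma\,|\omega_\gamma|^{2c_\gamma-2}\,\Big|1-\sum\omega_\gamma\Big|^{2c_0-2}=\pi^s\,\frac{\Delta(c_0)\cdots\Delta(c_s)}{\Delta(c_0+\dots+c_s)} .\tag{20}$$

Suppose all $r=n-2$ inner vertices are minus, while $B$ has either chirality, and let their $u_i$ tend to zero. By the discussion following (10), the only exponents which become constant are $\sigma_S=-lu_i$. As before, only $l=1$ gives a pole and it is simple. The terms of $h$ which produce it carry a factor $u_i$, so they contribute $O(u_i)$. Thus $I$ is holomorphic at this point, and is the integral of the regular density $h|_{u_i=0}$.

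At $u_i=0$ the matrix $M$ is block triangular. For inner vertices $\varphi_i=x_i\ln g_i$ with $t=v_A$, so their block has determinant $(v_A)_r\prod x_i/z_i$.

Let $y_\gamma$ be the positions of the antichiral screenings, and let $P$ be the monic polynomial whose roots are the positions of the chiral ones. The second block gives $\prod(-\rho_\gamma/P(y_\gamma))$ times the Jacobian from the roots to the values $P(y_\gamma)$. The roots enter $U$ only through $P(0)^{-u_A}\prod P(y_\gamma)^{-\rho_\gamma}$. Following a device of Anderson, whose complex form is familiar in Liouville theory [12], we use the variables

$$\omega_\gamma=\frac{P(y_\gamma)}{y_\gamma\prod_{\delta\ne\gamma}y_{\gamma\delta}},\qquad P(0)=\Big(1-\sum\omega_\gamma\Big)\prod(-y_\gamma).$$

The change of variables is $s!$ to one. By (20) and $u_A+u_B+\sum\rho_\gamma=1$, the chiral screenings integrate to

$$s!\,(-\pi)^s\,\Delta(v_A)\Delta(1-u_B)\prod_\gamma\Delta(1-\rho_\gamma)\,|y_\gamma|^{-2(\rho_\gamma+u_A)}\prod_{\gamma<\delta}|y_{\gamma\delta}|^{-2(\rho_\gamma+\rho_\delta)} .$$

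Collecting exponents, what is left is a tachyon integral of the $N=0$ string,

$$K_{m,q}(x;t)=\int\prod_{i<j}|z_{ij}|^{2(x_i+x_j)}\prod_{a<b}|y_{ab}|^{-2(t_a+t_b)}\prod_{i,a}|z_i-y_a|^{2(x_it_a-1)} .\tag{21}$$

It has $m$ points $z_i$ and $q$ points $y_a$, three of these $m+q$ points being fixed, with $\sum x_i=q-2$ and $\sum t_a=2-m$. Using $\Delta(v_A)(v_A)_r^2=(-1)^r\Delta(1-v_B)$, we find

$$\begin{aligned}f_1&=C\,K_{m,s+1}(x_A-1,x_i;\ \rho_\gamma,t_B)&&(B\text{ plus}),\\ f_0\big|_{u_i=0}&=C\,K_{m,s}(x_A-1,x_B-1,x_i;\ \rho_\gamma)&&(B\text{ minus}),\end{aligned}\tag{22}$$

where $C=s!\,(-\pi)^s\prod_{\rm inner}(-x_i^2)\prod_\gamma\Delta(1-\rho_\gamma)$. In particular $f_1$ does not depend on $v_B$ either.

To justify the order of integration, let the exponents not involving chiral screenings vary freely, subject to scale invariance. There is an open set where both (20) and the remaining integral converge absolutely, and the identity continues from it to any point where both densities are regular. For (21), a cluster with $m_S$ points $z$ and $q_S$ points $y$ has $E_S=(\xi_S-q_S+1)(\tau_S+m_S-1)$. This is constant only when all the $z$'s are separated from all the $y$'s, and then equals $(m-1)(q-1)\ge1$. So (21) is regular.

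If $m=1$ or $q=1$, we send the exceptional point to infinity. Then (21) is the integral found by Di Francesco and Kutasov [6]: for $z_1=0$, $z_2=1$ and $\sum_1^N c_i=1$,

$$\int\prod_{i=3}^Nd^2z_i\prod_{i<j}|z_{ij}|^{-2(c_i+c_j)}=\frac{\pi^{N-2}}{(N-2)!}\prod_{i=1}^N\Delta(c_i).\tag{23}$$

Eq. (19) gives a short proof for ${\rm Re}\,c_i>0$. The residues $R_i=1/\prod_{j\ne i}z_{ij}$ add up to zero, and the integrand is $\prod|R_i|^{2c_i}$. They have degree $1-N$ in the $z$'s, so (19) with $t=1$, $r=N-1$ gives

$$\bigwedge_{i\ge3}d\ln(R_i/R_2)=\pm(N-2)!\,R_1\bigwedge_{i\ge3}dz_i .$$

The map from the $z_i$ to the ratios $R_i/R_2$ has degree $(N-2)!$. This is Theorem 1.2 of [13], for differentials with $N$ simple poles and a single zero. Changing variables and using (20) gives (23).

In the remaining cases

$$K_{m,q}=0\qquad(m,q\ge2).\tag{24}$$

This was argued in [6] from the pole structure. Here it follows by induction on $q$.

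For $q=2$, place the $y$'s at $0$ and $\infty$. The density is $h=\prod_ig_i^{x_i}/z_i$, with $t=t_1$. Let $H^{j}$ be the cofactors of the first row of the matrix in (19). As cofactors of a Jacobian they obey $\sum_jz_j\partial_jH^j=0$, so that

$$\sum_j\partial_j\big(z_jH^jh\big)=x_1\,(t)_m\,h .$$

Thus $h\simeq0$, and $K_{m,2}=0$ by (a).

Suppose $K_{m,s}=0$ for some $s\ge2$. Apply (18) with $p=1$, in a gauge with two minus vertices, and let the inner $u_i$ tend to zero. The right side vanishes by the second line of (22). The first line then gives $K_{m,s+1}=0$, which proves (24).

&nbsp;

We can now collect the results. For $s=0$, eq. (18) shows that the amplitude vanishes unless exactly one particle is plus. Call it $n$; then $t_n=3-n$, and $L_n=\prod_{j=0}^{n-3}(u_n+j)(v_n+j)$. Eqs. (22) and (23), with $N=n-1$, give

$$\boxed{\,I=\frac{\pi^{n-3}}{(n-3)!}\,\prod_{j=0}^{n-3}\Big|\frac{k_n}{2\alpha_0}+j\Big|^2\ \prod_{i=1}^{n-1}\Delta(1-k_i\cdot\bar k_i)\qquad(s=0),}\tag{25}$$

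with ${\rm Re}\,k_n=(3-n)\alpha_0$.

For $s\ge1$, eqs. (18), (22) and (24) show that the amplitude vanishes unless exactly one particle is minus. Call it $1$; then $k_1\cdot\bar k_1=s$. Eqs. (22) and (23), with $N=s+1$, give $f_1=(-1)^ss\,\pi^{2s-1}\Delta(t_B)$. This is independent of the $\rho_\gamma$, so by (18) every further plus vertex contributes a factor $-\pi s\,\Delta(t_a)$. Therefore

$$\boxed{\,I=(-\pi^2)^{s-1}(-\pi s)^{n-1}\prod_{a=2}^{n}\Delta\Big(1-\frac{k_a}{2\alpha_0}\Big)\Delta\Big(1-\frac{\bar k_a}{2\alpha_0}\Big)\Delta\Big(\frac{k_a+\bar k_a}{2\alpha_0}\Big)\qquad(s\ge1).}\tag{26}$$

For $n=3$ and $n=4$, eq. (25) reads

$$\frac{|k_3|^2}{4\alpha_0^2}\,(k_1\cdot\bar k_1)(k_2\cdot\bar k_2),\qquad \frac{\pi|k_4|^4}{16\alpha_0^4}\prod_{i=1}^3\Delta(1-k_i\cdot\bar k_i).$$

Up to the zero mode factor and numerical constants, these are the two results of [4].

Eq. (26) can be checked at $s=1$ by placing the minus vertex at infinity and using the remaining symmetry to fix both screenings. The plus vertices do not interact with each other. Each gives

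$$u^2\int d^2z\,|z|^{-2u-2}|1-z|^{-2v}=-\pi\,\Delta(1-u)\Delta(1-v)\Delta(u+v),$$

in agreement with (26).

Finally, let $\alpha_0\to0$ with the momenta tending to finite limits. Since $k_i\cdot\bar k_i=4\alpha_0({\rm Re}\,k_i-\alpha_0)$, eq. (25) behaves as

$$I\sim\frac{4\pi^{n-3}}{(n-3)!}\;\alpha_0^{\,3-n}\,({\rm Im}\,k_n)^{2n-4}\prod_{i=1}^{n-1}{\rm Re}\,k_i .\tag{27}$$

The $1/\alpha_0$ divergence found in [4] for $n=4$ thus gains one power with each additional particle.

## Conclusions

We have evaluated the correlators (3) for all $n\geq3$, all integers $s\ge0$ and all chiralities. They are given by (25) when $s=0$ and one particle is plus, and by (26) when $s\ge1$ and one particle is minus. They vanish otherwise. In both families every pole belongs to a single leg, so all singularities in multiparticle channels cancel.

The two families differ physically. A minus particle of positive energy has $k\cdot\bar k>0$, while (6) requires these quantities to add up to $s$. Hence (25), including its cases $n=3,4$, requires continuation to minus particles whose energies are not all positive. By contrast, (26) holds in an open region where all energies are positive. It gives the only non vanishing bulk amplitudes with this property.

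The results also locate the singular points mentioned in [10]. For Liouville momenta $(\beta,\bar\beta)=-Q(b,\bar b)$, the reflection coefficient used there to relate the two chiralities is, up to elementary factors,

$$\Delta(1-b)\,\Delta(1-\bar b)\,\Delta(b+\bar b)\,\Delta\big(1-Q^2(1-b-\bar b)\big).$$

The conservation laws place the exceptional particle of (25) on a pole of the third factor, and that of (26) on a pole of the fourth. Both non vanishing families therefore lie where the reflection relation is singular.

We have not treated non integer $s$, sectors with $U(1)$ instantons or higher genus. The first of these requires more than the free field integrals computed here.

## References

[1] H. Ooguri and C. Vafa, Nucl. Phys. **B361** (1991) 469.

[2] N. Berkovits and C. Vafa, *N=4 topological strings*, hep-th/9407190; N. Berkovits, *Vanishing theorems for the self-dual N=2 string*, hep-th/9412179.

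[3] J. Distler, Z. Hlousek and H. Kawai, Int. J. Mod. Phys. **A5** (1990) 391.

[4] E. Abdalla, M. C. B. Abdalla and D. Dalmazi, *On the amplitudes for non critical N=2 superstrings*, hep-th/9206054.

[5] D. Dalmazi, *Tree amplitudes in noncritical N=2 strings*, hep-th/9209056.

[6] P. Di Francesco and D. Kutasov, Nucl. Phys. **B375** (1992) 119.

[7] E. Abdalla, M. C. B. Abdalla, D. Dalmazi and K. Harada, Int. J. Mod. Phys. **A7** (1992) 7339.

[8] K. Hosomichi, *N=2 Liouville theory with boundary*, hep-th/0408172.

[9] B. Mühlmann and T. Zikopoulos, *Toward the structure constants of N=2 Liouville theory*, arXiv:2607.25662; J. Tu, *On the structure constants of N=2 Liouville theory*, arXiv:2611.33343.

[10] T. Takayanagi, *Notes on S-matrix of non-critical N=2 string*, hep-th/0507065.

[11] I. M. Gel'fand and G. E. Shilov, *Generalized Functions*, vol. 1, Appendix B, Academic Press, 1964.

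[12] G. W. Anderson, Forum Math. **3** (1991) 415; P. Baseilhac and V. A. Fateev, Nucl. Phys. **B532** (1998) 567; V. A. Fateev and A. V. Litvinov, arXiv:0707.1664.

[13] Q. Gendron and G. Tahar, *Isoresidual fibration and resonance arrangements*, arXiv:2007.14872.
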